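\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem*{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.1em,itemsep=2pt,topsep=4pt}
\newcommand{\OO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cU}{\mathcal U}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Idl}{\operatorname{Idl}}
\newcommand{\up}{\mathord\uparrow}
\newcommand{\dn}{\mathord\downarrow}
\newcommand{\Up}{\mathord\Uparrow}
\newcommand{\Test}{\mathbb X^{\top}_{\bot}}

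\title{Web spaces, RB-domains, and Lawson-compactness:\\ two elementary proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Luan and Li proved that $[X\to L]$ is an RB-domain for all RB-domains $L$ exactly when $X$ is a compact, core compact, core coherent web space. This paper gives a short proof of their theorem, with all five of its equivalent conditions. First, an antichain argument takes the place of Lawson's joint-continuity theorem. Second, deflations on the function space are defined by one formula from a finite chain of deflations on the open set lattice, so that palettes and lift systems are not needed. Third, the converse is read off from a description of the test function spaces by tuples of open sets. Independently, we give a short proof of their theorem that each Lawson-compact domain is a retract of a Lawson-compact algebraic domain.
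\end{abstract}

{\small\tableofcontents}

\section{Introduction}

Domain theory describes infinite objects through their approximations. In an RB-domain the approximation is uniform: the identity is a directed supremum of maps with finite image. Such domains are Lawson-compact, and they form a Cartesian closed category \cite{AJ,CLD,Jung}. It is natural to ask how much of this structure survives in a function space whose source is only a topological space.

\medskip
\noindent\textbf{1.1 Function spaces and web spaces.}
Problem 544 of \cite{Open}, due to Lawson and Mislove, asks when a function space $[X\to L]$ is a Lawson-compact domain. Kou and Luo \cite{KL} found the spaces $X$ for which this holds for all pointed Lawson-compact L-domains $L$. For pointed RB-domains $L$, Lawson and Xi \cite{LX} proved that $[X\to L]$ is continuous when $X$ is core compact and core coherent, and Xi, Xu and Lawson \cite{XXL} proved that it is an RB-domain when $X$ is a coherent domain. The complete answer for RB-domains was obtained by Luan and Li \cite[Theorem~3.25]{LL}. It involves Ern\'e's web spaces \cite{Erne09} and three finite posets $\mathbf2$, $\Lambda$, $\Test$, which are recalled in Section~\ref{sec:prelim}.

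\begin{mainthm}[Luan and Li]
The following conditions on a topological space $X$ are equivalent.
\begin{enumerate}
\item $X$ is a compact, core compact, core coherent web space.
\item The $T_0$-reflection of $X$ has a stably compact web space as its sobrification.
\item For each RB-domain $L$, the dcpo $[X\to L]$ is an RB-domain.
\item For each RB-domain $L$, the dcpo $[X\to L]$ is a Lawson-compact domain.
\item The dcpos $[X\to\mathbf2]$, $[X\to\Lambda]$ and $[X\to\Test]$ are domains, and the last is Lawson-compact.
\end{enumerate}
\end{mainthm}

The proof in \cite{LL}, the only earlier one we know, passes from web spaces to coframes and then applies Lawson's joint-continuity theorem for compact semitopological semilattices \cite{Law74}. Compactness of spaces of covers then produces finite ``palettes'', and these are used to close finite sets of labelled step functions under a lifting operation. For the converse, three of the four properties in (i) are taken from an unpublished manuscript.

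\medskip
\noindent\textbf{1.2 An elementary proof.}
Our proof of the implication (i)$\Rightarrow$(iii) has three steps.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item In a core compact web space, each point of an open set $V$ has a neighborhood that lies in a single member of every cover of $V$ by $n$ open sets. Otherwise one finds an infinite antichain which contradicts core compactness (Lemma~\ref{lem:small}).
\item Consequently there are deflations $d_0\le d_1\le\cdots$ on $\OO(X)$ such that $A\cap A'\subseteq\bigcup_{k\le n}C_k$ implies $d_i(A)\cap d_i(A')\subseteq\bigcup_{k\le n}d_{i+1}(C_k)$ (Lemma~\ref{lem:step}).
\item If $p_1,\dots,p_n$ lists the values of a deflation $\delta$ on $L$ compatibly with the order, then
\[
 \Phi(f)(x)=\max\bigl\{p_i: x\in d_i\bigl((\delta f)^{-1}(\up p_i)\bigr)\bigr\}
\]
is a deflation on $[X\to L]$ (Proposition~\ref{prop:suff}).
\end{enumerate}
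The converse is proved directly in Proposition~\ref{prop:nec}. Beyond basic properties of the way-below relation, the only outside input is the textbook description of sobrifications and stably compact spaces, and it is used only for condition (ii).

Several ingredients come from earlier work. Taking maxima of pointwise directed families is the method of \cite{LX,XXL}. From \cite{LL} we keep the pairs $U\ll V$ as a safety margin, the sets $(\delta f)^{-1}(\up p)$, the observation that values can increase only finitely often, and the choice of test functions in the converse. The statement of Lemma~\ref{lem:small} is also in \cite[Theorem~3.3 and Proposition~3.2]{LL}, in the language of Ern\'e's distributive laws. Our proof of it adapts the familiar extraction of an infinite antichain from an atomless poset. The contribution here is this proof and the construction in steps (2) and (3).

\medskip
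\noindent\textbf{1.3 Retracts of algebraic domains.}
Luan and Li also solved a problem of Kou, by showing that each Lawson-compact domain is a retract of a Lawson-compact algebraic domain \cite[Theorem~5.21]{LL}. They extend a labelled poset infinitely many times, each time by a presheaf on its finite mub-closed subsets. We keep their labels, their covering step and their retraction maps, but obtain the poset at once from a family of finite partitions. No presheaves or mub-closures occur.

\medskip
Section~\ref{sec:prelim} fixes terminology. Section~\ref{sec:main} proves the main theorem. Section~\ref{sec:retract}, which is independent of Section~\ref{sec:main}, proves the retraction theorem.

\section{Preliminaries}\label{sec:prelim}

Our general references are \cite{AJ,CLD}. A \emph{domain} is a nonempty continuous dcpo; it need not have a least element. In a domain the way-below relation $\ll$ interpolates, and the sets $\Up a=\{x:a\ll x\}$ are Scott-open. The Lawson topology is generated by the Scott-open sets and the complements of the sets $\up a$.

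A \emph{deflation} on a dcpo is a Scott-continuous self-map that lies below the identity and takes finitely many values. An \emph{RB-domain} is a nonempty dcpo whose identity is the supremum of a directed family of deflations. Nonempty finite posets are examples. We include the proof of the following standard fact.

\begin{lemma}\label{lem:rb}
An RB-domain $D$ is a Lawson-compact domain.
\end{lemma}
\begin{proof}
Let $\cE$ be a directed family of deflations with supremum $\id_D$. If $E$ is directed and $x\le\sup E$, then $\delta(x)\le\max\delta(E)$ for $\delta\in\cE$, so $\delta(x)$ is below a member of $E$. Thus $\delta(x)\ll x$, and $D$ is continuous.

Let $\cU$ be an ultrafilter on $D$. Each $\delta\in\cE$ has a constant value $a_\delta$ on some member of $\cU$. The $a_\delta$ form a directed set; let $a$ be its supremum. Since $\up a_\delta\in\cU$, all Scott-open neighborhoods of $a$ belong to $\cU$. If $\up b\in\cU$, then $\delta(b)\le a_\delta$ for all $\delta$, so $b\le a$. Hence $\cU$ converges to $a$ in the Lawson topology.
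\end{proof}

A space $X$ is preordered by specialization, so open sets are upper sets and $\dn x$ is closed. Its lattice of open sets is $\OO(X)$. The space is \emph{core compact} if $\OO(X)$ is continuous. It is \emph{core coherent} if $U\ll V$ and $U'\ll V'$ imply $U\cap U'\ll V\cap V'$. Compactness means $X\ll X$. A \emph{web around $x$} is a set containing $x$ in which each point has a common lower bound with $x$, the lower bound belonging to the set. In a \emph{web space}, each point has a neighborhood base of webs around it.

We use two standard facts from Stone duality \cite[Chapter~V and Sections~VI-6, VI-7]{CLD}. The open set lattice is unchanged, up to isomorphism, by $T_0$-reflection and by sobrification. A sober space is stably compact (that is, compact, locally compact and coherent) if and only if it is compact, core compact and core coherent.

For a dcpo $L$, we write $[X\to L]$ for the dcpo of maps $X\to L$ that are continuous for the Scott topology of $L$. Its order and its directed suprema are pointwise. The three test posets are
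\[
 \mathbf2=\{0<1\},\qquad \Lambda=\{a,b<\top\},\qquad
 \Test=\{\bot<p,q<r,s<\top\},
\]
where elements separated by a comma are incomparable.

\section{Function spaces into RB-domains}\label{sec:main}

In this section we prove the main theorem. We first restate the web property in terms of covers, then construct deflations, and finally treat the converse.

\subsection{Web spaces and small open sets}

Let $V$ be open in $X$. Call two points \emph{$V$-compatible} if they have a common lower bound in $V$. For $x\in V$, the points that are $V$-compatible with $x$ form the set
\[
 N_V(x)=\up(V\cap\dn x).
\]
This is the largest web around $x$ inside $V$. So, as is known from \cite{Erne09,Erne19}, $X$ is a web space exactly when $N_V(x)$ is always a neighborhood of $x$. In that case $N_V(x)$ is open. Indeed, if $z\in V$ lies below $x$ and $y$, then $N_V(z)\subseteq N_V(x)$ is a neighborhood of $z$, and hence of $y$.

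\begin{definition}
Let $n\ge1$. An open set $W$ is \emph{$n$-small in $V$} if, for all open sets $C_1,\dots,C_n$ covering $V$, some $C_k$ contains $W$.
\end{definition}

Such a $W$ is a subset of $V$. Moreover,
\begin{equation}\label{eq:two}
 W\text{ is $2$-small in }V\iff\text{any two points of $W$ are $V$-compatible}.
\end{equation}
Indeed, if $y,z\in W$ are not $V$-compatible, then $X\setminus\dn y$ and $X\setminus\dn z$ cover $V$, and neither contains $W$. Conversely, if open sets $C_1,C_2$ cover $V$ and $y\in W\setminus C_1$, $z\in W\setminus C_2$, then a common lower bound of $y,z$ lies outside $C_1\cup C_2$, hence outside $V$.

\begin{lemma}\label{lem:small}
For a core compact space $X$, the following are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $X$ is a web space;
\item each open set $V$ is the union of the open sets that are $2$-small in $V$;
\item for every $n\ge1$, each open set $V$ is the union of the open sets that are $n$-small in $V$.
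\end{enumerate}
\end{lemma}
\begin{proof}
(a)$\Rightarrow$(b). Let $x\in U\ll V$, and suppose that every open neighborhood of $x$ contains two $V$-incompatible points. Put $w_0=x$. Given $w_k\in U\cap\dn x$, the open set $N_U(w_k)$ contains $x$, so it contains two $V$-incompatible points. Below these two points choose, respectively,
\[
 v_k,\ w_{k+1}\in U\cap\dn w_k .
\]
Then $v_k$ and $w_{k+1}$ are $V$-incompatible. Since $v_l\le w_{k+1}$ for $l>k$, the points $v_0,v_1,\ldots$ of $U$ are pairwise $V$-incompatible, and in particular distinct.

Each $y\in V$ has an open neighborhood containing at most one of these points: take $N_V(y)$ if it contains none, and take $N_V(v_k)$ if $v_k\in N_V(y)$. As $U\ll V$, finitely many such neighborhoods cover $U$. This is a contradiction, and (b) follows from \eqref{eq:two}.

(b)$\Rightarrow$(c). The set $V$ is $1$-small in itself. If $W$ is $n$-small in $V$ and $W'$ is $2$-small in $W$, then $W'$ is $(n+1)$-small in $V$, as one sees by merging the last two members of a cover. Now use induction.

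(c)$\Rightarrow$(a). If $x\in W$ and $W$ is $2$-small in $V$, then $W\subseteq N_V(x)$ by \eqref{eq:two}.
\end{proof}

\subsection{Construction of the deflations}

In this subsection, $X$ is a compact, core compact, core coherent web space. For a finite set $\cB\subseteq\OO(X)$ and an open set $A$, put
\[
 d_\cB(A)=\bigcup\{U\in\cB: U\ll V\ll A\text{ for some }V\in\cB\}.
\]
The condition $V\ll A$ is Scott-open in $A$, so $d_\cB$ is a deflation on $\OO(X)$. It increases with $\cB$. If $X\in\cB$, then $d_\cB(X)=X$ by compactness.

\begin{lemma}\label{lem:step}
For each finite $\cB\subseteq\OO(X)$ and each $n\ge1$, there is a finite $\cB'$ with $\cB\subseteq\cB'\subseteq\OO(X)$ such that, for all open sets $A,A',C_1,\dots,C_n$,
\begin{equation}\label{eq:step}
 A\cap A'\subseteq\bigcup_{k=1}^nC_k
 \quad\Longrightarrow\quad
 d_\cB(A)\cap d_\cB(A')\subseteq\bigcup_{k=1}^nd_{\cB'}(C_k).
\end{equation}
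\end{lemma}
\begin{proof}
Consider two pairs $U\ll V$ and $U'\ll V'$ from $\cB$. By Lemma~\ref{lem:small}, each point of $V\cap V'$ has open neighborhoods $W_0\ll W_1\ll W_2$ with $W_2$ $n$-small in $V\cap V'$. By core coherence, finitely many of the sets $W_0$ cover $U\cap U'$. Adjoin these sets, and the corresponding sets $W_1$, to $\cB$. Doing so for all choices of the two pairs gives $\cB'$.

Assume the left side of \eqref{eq:step}, and let $x\in d_\cB(A)\cap d_\cB(A')$. There are two pairs as above with $x\in U\cap U'$ and $V\cap V'\subseteq A\cap A'$. One of the triples selected for them has $x\in W_0$, and its $W_2$ lies in some $C_k$. Then $W_0\ll W_1\ll C_k$, so $x\in d_{\cB'}(C_k)$.
\end{proof}

\begin{proposition}\label{prop:suff}
If $L$ is an RB-domain, then so is $[X\to L]$.
\end{proposition}
\begin{proof}
Let $\cE$ be a directed family of deflations with supremum $\id_L$. Choose the following data:
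\begin{itemize}[itemsep=1pt,topsep=3pt]
\item a deflation $\delta\in\cE$;
\item a finite subset $\{p_1,\dots,p_n\}$ of $L$ containing $\delta(L)$, numbered without repetition so that $p_i<p_j$ implies $i<j$;
\item a finite set $\cB_0\subseteq\OO(X)$ with $X\in\cB_0$, and finite sets $\cB_1\subseteq\dots\subseteq\cB_n$, where $\cB_{i+1}$ is obtained from $\cB_i$ and $n$ by Lemma~\ref{lem:step}.
\end{itemize}
Write $d_i=d_{\cB_i}$. For $f\in[X\to L]$ and $x\in X$, put
\[
 A_i(f)=\{y\in X:p_i\le\delta(f(y))\},\qquad
 S(f,x)=\{p_i:x\in d_i(A_i(f))\}.
\]
The set $\delta^{-1}(\up p_i)$ is Scott-open, because $\delta$ is Scott-continuous and has finite image. Hence $A_i$ is a Scott-continuous map $[X\to L]\to\OO(X)$.

\smallskip
\emph{The set $S(f,x)$ has a greatest element.} Abbreviate $A_i(f)$ to $A_i$. These sets cover $X$, so \eqref{eq:step} with $A=A'=X$ gives
\[
 X=d_0(X)\subseteq\bigcup_kd_1(A_k)\subseteq\bigcup_kd_k(A_k).
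\]
Thus $S(f,x)\ne\varnothing$. Let $p_i,p_j\in S(f,x)$ be incomparable, with $i<j$, and let $J=\{k:p_i,p_j\le p_k\}$. All members of $J$ exceed $j$. Since the list includes every value of $\delta$, we have $x\in A_i\cap A_j\subseteq\bigcup_{k\in J}A_k$; in particular $j<n$. By \eqref{eq:step}, with $C_k=A_k$ for $k\in J$ and $C_k=\varnothing$ otherwise,
\[
 x\in d_j(A_i)\cap d_j(A_j)\subseteq\bigcup_{k\in J}d_{j+1}(A_k)\subseteq\bigcup_{k\in J}d_k(A_k).
\]
So $p_i,p_j$ have an upper bound in $S(f,x)$. Being finite and directed, $S(f,x)$ has a greatest element, which we call $\Phi(f)(x)$.

\smallskip
\emph{The map $\Phi$ is a deflation.} For Scott-open $O\subseteq L$, the set $\Phi(f)^{-1}(O)=\bigcup_{p_i\in O}d_i(A_i(f))$ is open, so $\Phi(f)$ is continuous. Also $\Phi(f)\le\delta f\le f$. The tuple $(d_i(A_i(f)))_i$ determines $\Phi(f)$ and has finitely many possible values, so $\Phi$ has finite image. Each $d_i\circ A_i$ is Scott-continuous. Hence $S(f,x)$ increases with $f$, and for a directed family $(f_\alpha)$ the finite set $S(\sup f_\alpha,x)$ equals some $S(f_\alpha,x)$. Thus $\Phi$ is Scott-continuous.

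\smallskip
\emph{The maps $\Phi$ form a directed family with supremum the identity.} Given two choices of data, make a third whose deflation is above both deflations, whose list includes both lists, and whose $\cB_0$ includes all their $\cB_i$. Its set $S(f,x)$ contains the other two, so its $\Phi$ is above the other two. Finally, fix $f$, $x$ and $\delta\in\cE$, and put $p=\delta(f(x))$. Choose open sets with $x\in U\ll V\ll(\delta f)^{-1}(\up p)$. Any data with this $\delta$ and with $U,V\in\cB_0$ give $p\in S(f,x)$, so $\Phi(f)(x)\ge\delta(f(x))$. The supremum of the right side over $\cE$ is $f(x)$.
\end{proof}

\subsection{The converse and the main theorem}

Now let $X$ be arbitrary. Record a map into $\mathbf2$ by the preimage of $\up1$, a map into $\Lambda$ by the preimages of $\up a,\up b$, and a map into $\Test$ by those of $\up p,\up q,\up r,\up s$. This gives order isomorphisms
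\begin{align*}
 [X\to\mathbf2]&\cong\OO(X),\\
 [X\to\Lambda]&\cong\{(A,B)\in\OO(X)^2:A\cup B=X\},\\
 [X\to\Test]&\cong\{(A,B,R,S)\in\OO(X)^4:A\cap B=R\cup S\}.
\end{align*}
Indeed, the two equations allow a point exactly three and six membership patterns, respectively, one for each element of the poset. On the right, the order and directed suprema are coordinatewise.

\begin{proposition}\label{prop:nec}
Suppose that $[X\to\mathbf2]$, $[X\to\Lambda]$ and $[X\to\Test]$ are domains, and that the last is Lawson-compact. Then $X$ is a compact, core compact, core coherent web space.
\end{proposition}
\begin{proof}
The first isomorphism shows that $X$ is core compact.

\emph{Compactness.} The element $(X,\varnothing)$ is minimal in the domain $[X\to\Lambda]$, so it is way below itself. If $(O_\alpha)$ is a directed open cover of $X$, then $(X,\varnothing)\le\sup_\alpha(O_\alpha,X)$. Hence some $O_\alpha$ equals $X$.

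\emph{Core coherence.} Let $U\ll V$ and $U'\ll V'$, and put $f=(V,V',V\cap V',\varnothing)$. Since $f$ is the directed supremum of the elements way below it, some $g=(A,B,R,\varnothing)\ll f$ has $U\subseteq A$ and $U'\subseteq B$. Then $U\cap U'\subseteq R$. If $(O_\alpha)$ is a directed open cover of $V\cap V'$, then $f\le\sup_\alpha(X,X,O_\alpha,X)$, so some $O_\alpha$ contains $R$. Hence $U\cap U'\ll V\cap V'$.

\emph{The web property.} Let $x\in V$ with $V$ open. The set
\[
 K=\up(V,\varnothing,\varnothing,\varnothing)\cap\up(\varnothing,V,\varnothing,\varnothing)
\]
is Lawson-closed in $[X\to\Test]$, hence compact. Each $(A,B,R,S)\in K$ has $x\in R\cup S$. So the Scott-open sets
\[
 G_W=\{(A,B,R,S):W\ll R\text{ or }W\ll S\},\qquad x\in W\in\OO(X),
\]
cover $K$. They grow as $W$ shrinks, so a single $G_W$ contains $K$. If open sets $R,S$ cover $V$, then $(R\cup S,R\cup S,R,S)\in K$, and therefore $W\subseteq R$ or $W\subseteq S$. Thus $W$ is $2$-small in $V$, and Lemma~\ref{lem:small} applies.
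\end{proof}

\begin{theorem}\label{thm:main}
For every topological space $X$, conditions \textup{(i)--(v)} of the theorem in the Introduction are equivalent.
\end{theorem}
\begin{proof}
Proposition~\ref{prop:suff} gives (i)$\Rightarrow$(iii), and Lemma~\ref{lem:rb} gives (iii)$\Rightarrow$(iv). The test posets are RB-domains, so (iv)$\Rightarrow$(v). Proposition~\ref{prop:nec} gives (v)$\Rightarrow$(i). By Lemma~\ref{lem:small}(b), condition (i) depends only on the lattice $\OO(X)$. It therefore holds for $X$ if and only if it holds for the sobrification of the $T_0$-reflection of $X$, and for that sober space it is condition (ii).
\end{proof}

\section{Lawson-compact domains as retracts}\label{sec:retract}

In this section we prove the retraction theorem. A poset $P$ has \emph{property M} if the upper bounds of each finite subset, the empty set included, form a set $\up H$ with $H$ finite. The ideal completion $\Idl(P)$ is an algebraic domain, and it is Lawson-compact if and only if $P$ has property M \cite[Corollary~4.19]{Jung}.

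Fix a Lawson-compact domain $D$. Following \cite[Definition~5.2]{LL}, a \emph{label} is a pair $(a,K)$ in which $a\in D$ and $K\subseteq\Up a$ is a Lawson-closed upper set. Let $T$ be the set of pairs $(F,n)$, where $F$ is a finite set of pairs $(u,v)$ with $u\ll v$ in $D$, and $n\ge0$ is an integer. Order $T$ coordinatewise. It has finite principal ideals, and each finite subset has a join.

\begin{lemma}\label{lem:partitions}
There are finite partitions $\Pi_t$ of $D$ into nonempty cells, for $t\in T$, and a label $(a_p,K_p)$ with $C\subseteq K_p$ for each $p=(t,C)$, $C\in\Pi_t$, with the following properties. Call a label \emph{prior to} $t=(F,n)$ if it is $(u,\up v)$ for some $(u,v)\in F$, or is the label of some $(s,B)$ with $s<t$. Then:
\begin{enumerate}
\item $\Pi_t$ refines $\Pi_s$ whenever $s<t$;
\item if $p=(t,C)$, the label $(a,K)$ is prior to $t$, and $K$ meets $C$, then $a\le a_p$ and $K_p\subseteq K$.
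\end{enumerate}
\end{lemma}
\begin{proof}
We use well-founded recursion on $t$. Only finitely many labels $(a,K)$ are prior to $t$. Take the finite partition generated by their sets $K$ and by the cells of the $\Pi_s$ with $s<t$. Fix a block $Q$. Let $(a_i,K_i)$ be the prior labels with $Q\subseteq K_i$, and let $K_Q$ be the intersection of these $K_i$ (it is $D$ if there are none).

For $y\in K_Q$, all $a_i$ are way below $y$, so there are $b\ll c\ll y$ with $b$ above all $a_i$. Since $K_Q$ is Lawson-compact, finitely many of the sets $\Up c$, say those from the pairs $b_j\ll c_j$, cover $K_Q$. Split $Q$ into pieces $Q_j\subseteq\up c_j$, discard the empty ones, and give $Q_j$ the label $(b_j,K_Q\cap\up c_j)$. These pieces, for all blocks $Q$, form the required partition $\Pi_t$.
\end{proof}

\begin{theorem}[Luan and Li]\label{thm:retract}
There is a poset $P$ with property M and finite principal ideals such that $D$ is a Scott-continuous retract of the Lawson-compact algebraic domain $\Idl(P)$.
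\end{theorem}
\begin{proof}
Let $P=\{(t,C):t\in T,\ C\in\Pi_t\}$, and write $t[x]$ for the element $(t,C)$ with $x\in C$. For $p=(s,B)$ with $s=(G,k)$, and for $t=(F,n)$, define
\begin{equation}\label{eq:order}
 p\le t[x]\iff s\le t\ \text{ and }\
 \begin{cases}x\in B&\text{if }k=n,\\ x\in K_p&\text{if }k<n.\end{cases}
\end{equation}
By Lemma~\ref{lem:partitions}, this depends only on the element $t[x]$, and
\begin{equation}\label{eq:mono}
 p\le q\quad\Longrightarrow\quad a_p\le a_q\ \text{ and }\ K_q\subseteq K_p.
\end{equation}
The relation is reflexive and antisymmetric, since the cells of one partition are disjoint. Suppose $p\le q\le t[x]$. If the three integer coordinates agree, the three cells are nested. If not, the integer coordinate of $p$ is smaller than that of $t$, and $x\in K_q\subseteq K_p$ by \eqref{eq:mono}. In both cases $p\le t[x]$. So $P$ is a poset, and its principal ideals are finite because those of $T$ are.

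\emph{Property M.} Let $A\subseteq P$ be finite, and let $(G,k)$ be the join in $T$ of the indices of its elements. If $(F,n)[x]$ is an upper bound of $A$, put $m=\min(n,k+1)$. Then $(G,m)[x]\le(F,n)[x]$. Moreover $(G,m)[x]$ is still an upper bound of $A$, since for each $p\in A$ the same case of \eqref{eq:order} applies to $m$ as to $n$. Only finitely many elements of $P$ have index $(G,m)$ with $m\le k+1$, so $P$ has property M.

\emph{The retraction.} For $x\in D$ and $I\in\Idl(P)$, put
\[
 e(x)=\{p\in P:y\ll x\text{ for some }y\in K_p\},\qquad r(I)=\sup_{p\in I}a_p .
\]
By \eqref{eq:mono}, $e(x)$ is a lower set and $r$ is well defined. Given a finite set $A\subseteq e(x)$, possibly empty, choose one $y\ll x$ lying in $K_p$ for all $p\in A$. With $(G,k)$ as above, $(G,k+1)[y]$ is an upper bound of $A$ in $e(x)$. Thus $e(x)$ is an ideal. The map $e$ is Scott-continuous because $\{x:p\in e(x)\}=\bigcup_{y\in K_p}\Up y$ is Scott-open, and $r$ is Scott-continuous because directed suprema of ideals are unions.

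If $p\in e(x)$, then $x\in K_p$, so $a_p\le x$. If $u\ll x$, choose $u\ll v\ll x$ and put $p=(\{(u,v)\},0)[v]$. Then $p\in e(x)$, and $u\le a_p$ by Lemma~\ref{lem:partitions}(ii) applied to the label $(u,\up v)$. Hence $r(e(x))=x$.
\end{proof}

\end{document}
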